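\documentclass[final,1p,times]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem*{ADthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{no}[thm]{Standing notation}
\newcommand{\GT}{\langle T\rangle}

\begin{document}

\begin{frontmatter}
\title{Local and relative distality for semigroup actions on compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(T,X)$ be a semiflow, where $T$ is any semigroup and $X$ any compact Hausdorff space. Auslander and Dai proved that equicontinuous surjective semiflows are distal, and that a distal semiflow is invertible and generates a distal flow $(\GT,X)$. We show that the latter statement holds one point at a time: if $T$ acts by injections, then it acts by homeomorphisms on the orbit closure of any distal point, and that point is distal for the group they generate. We then prove Veech's structure theorem for all injective or surjective point-distal semiflows, without amenability or metrizability, and show that it fails for general point-distal semiflows. We also prove the Auslander--Dai theorem for extensions over a recurrent base, and construct an equicontinuous extension of minimal invertible semiflows that is not distal. This answers three questions of Auslander and Dai.
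\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec1}
Let $T$ be a discrete semigroup with identity $e$, and let $X$ be a non-empty compact Hausdorff space. A \textit{semiflow} $(T,X)$ is an action $(t,x)\mapsto tx$ of $T$ on $X$ by continuous maps, with $e$ acting as the identity. It is a \textit{flow} when $T$ is a group. Products carry the diagonal action, and $\varDelta_X$ is the diagonal of $X\times X$.

\begin{no}
$(T,X)$ is \textit{injective}, \textit{surjective} or \textit{invertible} if every $t\in T$ acts as an injection, a surjection or a bijection, respectively. In the invertible case, $\GT$ is the group of homeomorphisms generated by $T$, and the action of $T^{-1}=\{t^{-1}\,|\,t\in T\}$ is the \textit{reflection} of $(T,X)$.
\end{no}

In general $T$, $T^{-1}$ and $\GT$ have quite different dynamics. Auslander and Dai~\cite{AD} showed that distality and equicontinuity of the whole semiflow are exceptions. We study what remains of their theorem when the hypothesis is made only at one point, or only along the fibers of an extension.

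\subsection{Basic notions and preliminary lemmas}

\subsubsection{Distality and equicontinuity}
\begin{description}
\item[(a)] $(T,X)$ is \textit{minimal} if all orbits are dense. A point $x$ is \textit{almost periodic} (a.p.) if $\overline{Tx}$ is minimal. Points $x,x'$ are \textit{proximal} if $\overline{T(x,x')}$ meets $\varDelta_X$.

\item[(b)] A point $x$ is \textit{distal} if no other point of $\overline{Tx}$ is proximal to it. $(T,X)$ is \textit{point-distal} if it has a distal point with dense orbit.

\item[(c)] An \textit{extension} $\pi\colon X\to Y$ is a continuous equivariant surjection of semiflows. Put $X_y=\pi^{-1}(y)$ and $R_\pi=\{(x,x')\,|\,\pi x=\pi x'\}$. A point $x$ is \textit{$\pi$-distal} if no other point of $\overline{Tx}\cap X_{\pi x}$ is proximal to it. If $X$ and $Y$ are both invertible, the group $\GT$ of $X$ acts on $Y$ as well, and $\pi$ is an extension of flows.

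\item[(d)] Let $\varepsilon,\delta$ range over the neighborhoods of $\varDelta_X$. The extension $\pi$ is
\begin{itemize}
\item \textit{distal} if $R_\pi\setminus\varDelta_X$ contains no proximal pair;
\item \textit{uniformly distal} if for each $\varepsilon$ there is a $\delta$ with $T(R_\pi\setminus\varepsilon)\cap\delta=\emptyset$;
\item \textit{equicontinuous} if for each $\varepsilon$ there is a $\delta$ with $T(R_\pi\cap\delta)\subseteq\varepsilon$.
\end{itemize}
For groups the last two notions agree. Taking $Y$ to be a point gives the corresponding properties of $(T,X)$.

\item[(e)] A continuous surjection is \textit{irreducible} if it maps no proper closed set onto the range, and \textit{semi-open} if the images of non-empty open sets have non-empty interior. For minimal flows the irreducible extensions are the highly proximal ones~\cite{AG}; in the metrizable case they are the almost 1-1 ones.
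\end{description}

\subsubsection{Recurrence}
\begin{description}
\item[(f)] A point $y$ of an invertible semiflow is \textit{forward recurrent} if $T^{-1}y\subseteq\overline{Ty}$, and \textit{backward recurrent} if $Ty\subseteq\overline{T^{-1}y}$.
\end{description}
For $T=\mathbb{Z}_+$ these are the usual notions. Every point of a flow has both properties. All points are forward recurrent if the semiflow is minimal, and backward recurrent if its reflection is minimal.

\subsubsection{Minimal idempotents}
The Stone--\v{C}ech compactification $\beta T$ acts on every semiflow by $px=\lim_{t\to p}tx$. The map $p\mapsto px$ is continuous, and extensions commute with this action. Every non-empty closed subsemigroup of $\beta T$ contains an idempotent. An idempotent is \textit{minimal} if it lies in a minimal left ideal. We use the following standard facts (cf.~\cite{EEN,HS,AD}).
\begin{description}
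\item[(F1)] Every left ideal contains a minimal left ideal $I$, and $I$ is closed. Each $p\in I$ belongs to a group $uI$ whose identity is an idempotent $u\in I$, and $pv=p$ for every idempotent $v\in I$.
\item[(F2)] A point $x$ is a.p. iff a minimal idempotent fixes it. In this case every minimal left ideal $I$ contains such an idempotent, and $Ix=\overline{Tx}$.
\item[(F3)] Points $x,x'$ are proximal iff $px=px'$ for some $p\in\beta T$. So $x$ and $ux$ are proximal for each idempotent $u$. An a.p. proximal pair lies in $\varDelta_X$.
\item[(F4)] If $x$ is a.p., $W$ is closed and invariant, and $px\in W$ for some $p\in\beta T$, then $x\in W$.
\item[(F5)] If $U$ is a neighborhood of an a.p. point $x$, there is a finite $F\subseteq T$ such that $Ftx\cap U\ne\emptyset$ for all $t\in T$.
\end{description}

\begin{lem}[{cf.~\cite[Theorems~5.1 and 6.5]{AD} for $Y$ a point}]\label{lem:crit}
Let $\pi\colon X\to Y$ be an extension with $Y$ minimal, let $x\in X$, and put $y=\pi x$. If $x$ is $\pi$-distal, then it is a.p. If $X$ is minimal, the following are equivalent:
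\begin{enumerate}
\item[$(1)$] $x$ is $\pi$-distal.
\item[$(2)$] $ux=x$ for each minimal idempotent $u$ with $uy=y$.
\item[$(3)$] $(x,x')$ is a.p. for each $x'\in X_y$.
\item[$(4)$] $x\in pX_{y'}$ whenever $p\in\beta T$, $y'\in Y$ and $py'=y$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F3), $(1)\Rightarrow(2)$ for any $X$. With (F2), this gives the first assertion. Now let $X$ be minimal.

$(2)\Rightarrow(3)\Rightarrow(1)$: A minimal idempotent fixing $x'$ fixes $y$, and hence $(x,x')$. The second implication follows from (F3).

$(2)\Rightarrow(4)$: Take a minimal left ideal $I$ and $q\in I$ with $qy=y'$. Then $pq$ fixes $y$ and lies in a group $uI$; let $r$ be its inverse there. We have $uy=upqy=y$ and $ry=rpqy=y$. So $x=ux=p(qrx)$, and $qrx\in X_{y'}$.

$(4)\Rightarrow(2)$: An idempotent fixes every point of its image.
\end{proof}

\subsection{Main theorems}
Our starting point is the following result.

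\begin{ADthm}[{Auslander--Dai \cite[Theorems~1.13 and 1.14]{AD}}]
Let $(T,X)$ be a semiflow.
\begin{enumerate}
\item[$(\mathrm{A1})$] Equicontinuity and surjectivity together imply distality.
\item[$(\mathrm{A2})$] Distality implies invertibility.
\item[$(\mathrm{A3})$] Distality passes from $T$ to $\GT$.
\item[$(\mathrm{A4})$] In the invertible case, equicontinuity passes from $T$ to $\GT$.
\end{enumerate}
Moreover, the uniformly distal semiflows are exactly the equicontinuous surjective ones.
\end{ADthm}

In \cite[\S1.3]{AD} it is asked whether (A3) can be localized, that is, whether a distal point of an invertible semiflow is distal for $\GT$. This is proved there for amenable $T$, by means of invariant measures \cite[Theorem~5.4]{AD}. We localize both (A2) and (A3) for every $T$.

\begin{thm}\label{thm:local}
Let $(T,X)$ be a semiflow.
\begin{enumerate}
\item[$(1)$] Let $x$ be a distal point and $M=\overline{Tx}$. If $x$ has at most one preimage in $M$ under each $t\in T$, then $(T,M)$ is surjective. In particular, an injective point-distal semiflow is invertible.
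\item[$(2)$] If $(T,X)$ is invertible, then $T$, $T^{-1}$ and $\GT$ have the same distal points. Each such point $x$ satisfies $\overline{Tx}=\overline{T^{-1}x}=\overline{\GT x}$.
\end{enumerate}
\end{thm}

Applying this to all points of $X$ and of $X\times X$ gives back (A2) and (A3).

In \cite[\S6.2]{AD}, (A3) is used to extend Furstenberg's structure theorem to distal semiflows. The structure theorem for point-distal \textit{flows} is due to Veech~\cite{V70} and Ellis~\cite{E73} in the metric case, and to McMahon and Nachman~\cite{MN} in general. Question~5.7 of \cite{AD} asks whether every non-trivial invertible point-distal \textit{semiflow} has a non-trivial equicontinuous factor. Dai obtained such a factor when there is an invariant measure, in particular when $T$ is amenable \cite[Theorem~1.12]{Dai}. We prove the whole structure theorem, with neither an invariant measure nor invertibility.

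\begin{thm}[{cf.~\cite{V70,E73,MN} for $T$ a group}]\label{thm:structure}
Let $(T,X)$ be a point-distal semiflow which is injective or surjective. Then there are an irreducible extension $Z\to X$, with $(T,Z)$ minimal and invertible, and an inverse system $(Y_\lambda)_{\lambda\le\eta}$ of factors of the flow $(\GT,Z)$, indexed by ordinals, such that:
\begin{enumerate}
\item[$(1)$] $Y_0$ is a point and $Y_\eta=Z$;
\item[$(2)$] each $Y_{\lambda+1}\to Y_\lambda$ is irreducible or is equicontinuous for $\GT$;
\item[$(3)$] $Y_\lambda=\varprojlim_{\mu<\lambda}Y_\mu$ for each limit ordinal $\lambda\le\eta$.
\end{enumerate}
If $X$ is not a point, then $(T,X)$ has a non-trivial invertible equicontinuous factor.
\end{thm}

A factor of an invertible semiflow is surjective. So a point-distal semiflow has such a structure \textit{if and only if} it is surjective. Under countability assumptions we also obtain a converse to (1) of Theorem~\ref{thm:local}.

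\begin{thm}\label{thm:metric}
Let $(T,X)$ be minimal, with $T$ countable and $X$ metrizable. The following are equivalent:
\begin{enumerate}
\item[$(1)$] $(T,X)$ is surjective and point-distal.
\item[$(2)$] Some distal point has at most one preimage under each $t\in T$.
\item[$(3)$] $X$ has a metrizable, invertible, irreducible extension $Z$ such that $(\GT,Z)$ is a point-distal flow.
\end{enumerate}
In this case the distal points are residual in $X$.
\end{thm}

We turn to extensions. After \cite[Theorem~1.21]{AD} it is asked whether an equicontinuous extension of invertible semiflows must be distal. The answer depends on the base. The next theorem reduces to the Auslander--Dai theorem when $Y$ is a point.

\begin{thm}\label{thm:relative}
Let $\pi\colon X\to Y$ be an extension of semiflows with $Y$ invertible.
\begin{enumerate}
\item[$(1)$] Let all points of $Y$ be backward recurrent. If $X$ is surjective and $\pi$ is equicontinuous, then $X$ is invertible and $\pi$ is equicontinuous for $\GT$. In particular $\pi$ is uniformly distal.
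\item[$(2)$] Let all points of $Y$ be forward recurrent. If $\pi$ is distal, then $X$ is invertible and $\pi$ is distal for $\GT$. If $\pi$ is uniformly distal, then it is equicontinuous for $\GT$.
\item[$(3)$] Let $Y$ be minimal, $X$ surjective and $\pi$ equicontinuous. Then $\pi$ is distal iff it is open iff it is equicontinuous for $\GT$.
\end{enumerate}
\end{thm}

Our last theorem shows that the hypotheses above cannot be dropped.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[$(1)$] There is a non-trivial metrizable point-distal semiflow with no non-trivial equicontinuous factor.
\item[$(2)$] Let $T$ be free on two generators. There is an extension $\pi\colon X\to Y$ of minimal invertible metrizable semiflows which is equicontinuous and almost 1-1, but not distal. Moreover, $(T,Y)$ is equicontinuous at every point of a dense open set and has no distal point, while $(\GT,Y)$ is equicontinuous at no point.
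\item[$(3)$] Let $(T,Y)$ be invertible. If some point is not forward recurrent, then $Y$ has a uniformly distal extension which is not surjective. If $T=\mathbb{Z}_+$ and some point is not backward recurrent, then $Y$ has an invertible equicontinuous extension which is not distal.
\end{enumerate}
\end{thm}

\begin{note}
By (2), the question on extensions has a negative answer even for minimal semiflows, and neither (A1) nor (A4) can be localized in that class (cf.~\cite[Example~2.9]{AD} for (A1) without minimality). By (3), the recurrence hypothesis is necessary and sufficient in Theorem~\ref{thm:relative}\,(2) for every $T$, and in Theorem~\ref{thm:relative}\,(1) for $T=\mathbb{Z}_+$. We do not claim that the latter is necessary for every $T$.
\end{note}

\subsection{Applications}
The first consequence is the relative form of \cite[Theorem~1.14]{AD}.

\begin{cor}\label{cor:equiv}
Let $\pi\colon X\to Y$ be an extension, where $Y$ is invertible and all its points are forward and backward recurrent. The following are equivalent:
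\begin{enumerate}
\item[$(1)$] $X$ is surjective and $\pi$ is equicontinuous.
\item[$(2)$] $\pi$ is uniformly distal.
\item[$(3)$] $X$ is invertible and $\pi$ is equicontinuous for $T^{-1}$.
\item[$(4)$] $X$ is invertible and $\pi$ is equicontinuous for $\GT$.
\end{enumerate}
\end{cor}

\begin{proof}
The definitions give $(4)\Rightarrow(1)$ and $(4)\Rightarrow(3)\Rightarrow(2)$. Theorem~\ref{thm:relative} gives $(1)\Rightarrow(4)$ and $(2)\Rightarrow(4)$.
\end{proof}

\begin{cor}[{cf.~\cite[Theorem~1.24]{AD} for $T$ amenable}]
Let $Y$ be invertible and point-distal, let $X$ be surjective, and let $\pi\colon X\to Y$ be equicontinuous. Then every point lying over a distal point is distal.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:local}, the reflection of $Y$ is point-distal too. So $Y$ and its reflection are minimal, and $\pi$ is distal by Corollary~\ref{cor:equiv}. If $\pi x$ is distal and $x'$ is proximal to $x$, then $\pi x'=\pi x$, and hence $x'=x$.
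\end{proof}

\section{When is a point-distal semiflow surjective?}\label{sec2}
In this section we prove Theorem~\ref{thm:local} in a relative form. The idea is to follow the past of a distal point along an ultrafilter which is idempotent for the \textit{opposite} multiplication.

\begin{lem}\label{lem:ultra}
Let $y$ be a backward recurrent point of an invertible semiflow $(T,Y)$. Let $t\in T$ and $S=Tt$. There is an ultrafilter $q$ on $S$ such that, with all limits taken along $q$,
\begin{equation}\label{eq:ultra}
\lim_s s^{-1}y=y\qquad\textrm{and}\qquad \lim_s f(s)=\lim_s\lim_r f(rs)
\end{equation}
for every map $f$ from $S$ to a compact Hausdorff space.
\end{lem}

\begin{proof}
Give $S$ the multiplication $s*r=rs$. Then $(s,y')\mapsto s^{-1}y'$ is a left action of $(S,*)$ on $Y$. Since $ty\in\overline{T^{-1}y}$, we have $y\in\overline{S^{-1}y}$. So the stabilizer of $y$ in $\beta(S,*)$ is a non-empty closed subsemigroup. Any idempotent $q$ in it satisfies \eqref{eq:ultra}.
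\end{proof}

\begin{thm}\label{thm:rellocal}
Let $\pi\colon X\to Y$ be an extension of minimal semiflows with $Y$ invertible, and let $x$ be a $\pi$-distal point.
\begin{enumerate}
\item[$(1)$] If $\pi x$ is backward recurrent and $x$ has at most one preimage under each $t\in T$, then $X$ is surjective.
\item[$(2)$] If $X$ is invertible, then $x$ is $\pi$-distal for $\GT$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $y=\pi x$. In both cases $x$ has at most one preimage under each $t$. By Lemma~\ref{lem:crit}\,(4), with $p=t$ and $y'=t^{-1}y$, it has exactly one, say $x_t$. If $py'=t^{-1}y$, then $tpy'=y$, so $x\in tpX_{y'}$ and $x_t\in pX_{y'}$. By the same lemma,
\begin{equation}\label{eq:past}
x_t\textrm{ is $\pi$-distal for every }t\in T.
\end{equation}
Uniqueness of preimages also gives $sx_{rs}=x_r$ for all $r,s\in T$.

(1) Fix $t\in T$, and take $S=Tt$ and $q$ as in Lemma~\ref{lem:ultra}. Set
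$$
x'=\lim_s x_s\qquad\textrm{and}\qquad x'_s=\lim_r x_{rs}\quad(s\in S).
$$
By \eqref{eq:ultra} and continuity,
$$
\pi x'=y,\qquad \pi x'_s=s^{-1}y=\pi x_s,\qquad sx'_s=x',\qquad \lim_s x'_s=x'.
$$
The pair $(x_s,x'_s)$ is a.p. by \eqref{eq:past} and Lemma~\ref{lem:crit}\,(3), and $s$ maps it to $(x,x')$. By (F4) it lies in $W=\overline{T(x,x')}$. Taking the limit in $s$ gives $(x',x')\in W$. Thus $x'$ is proximal to $x$, and so $x'=x$.

It follows that $tx=\lim_s tx_s$. Each $s\in S$ has the form $rt$, and then $tx_s=x_r$. Hence $tx$ lies in the closure of $B=\{x_r\,|\,r\in T\}$. As $t$ was arbitrary, $B$ is dense in $X$. For each $s\in T$ the closed set $sX$ contains $B$, because $x_r=sx_{rs}$. Therefore $sX=X$.

(2) By \eqref{eq:past}, applied to each $\pi$-distal point, the set of $\pi$-distal points is $T^{-1}$-invariant. It is also $T$-invariant: if $x''\in X_{ty}$ is proximal to $tx$, then $t^{-1}x''\in X_y$ is proximal to $x$. So it is $\GT$-invariant.

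Let $x'\in X_y\setminus\{x\}$ and $W=\overline{T(x,x')}$, so that $W\cap\varDelta_X=\emptyset$. By Lemma~\ref{lem:crit}\,(3), $g(x,x')$ is a.p. for every $g\in\GT$. If $g(x,x')\in W$, then $tg(x,x')\in W$, and $t^{-1}g(x,x')\in W$ by (F4). Induction on word length gives $\GT(x,x')\subseteq W$. So $x'$ is not proximal to $x$ for $\GT$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:local}}]
If $x$ is distal, then $M=\overline{Tx}$ is minimal. Theorem~\ref{thm:rellocal}\,(1), applied to $M$ over a point, gives (1).

Now let $X$ be invertible and let $x$ be distal for $T$. By (1), $tM=M$ for all $t$, so $M=\overline{\GT x}$. By Theorem~\ref{thm:rellocal}\,(2), $x$ is distal for $\GT$. Conversely, a distal point for $\GT$ is distal for $T$ by definition. The same argument applies to $T^{-1}$, which generates the same group.
\end{proof}

\section{Veech's structure theorem for surjective semiflows}\label{sec3}
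This section proves Theorems~\ref{thm:structure} and \ref{thm:metric}. By Theorem~\ref{thm:local}, it is enough to treat surjective semiflows. These need not be invertible, as one-sided Sturmian shifts show. We pass to an invertible extension, in which a distal point is replaced by a whole fiber.

In \S\S\ref{sec3.1}--\ref{sec3.2}, $(T,X)$ is surjective and point-distal, and $D$ is its set of distal points. We need two theorems of Veech about flows.

\begin{thm}[Veech]\label{thm:veech}
Let $\pi\colon Z\to Y$ be an extension of minimal flows with phase group $G$.
\begin{enumerate}
\item[$(1)$] \textup{\cite[Theorem~2.6.3]{V77}} Suppose that a.p. points are dense in $R_\pi$, and that $\pi$ has no factorization $Z\to Y'\to Y$ with $Y'\to Y$ equicontinuous and not injective. Then $GO$ is dense in $R_\pi$ for every non-empty open $O\subseteq R_\pi$.
\item[$(2)$] \textup{\cite[Theorem~3.1]{V70}} If $Z$ is metrizable, there are almost 1-1 extensions $Z^\sharp\to Z$ and $Y^\sharp\to Y$ of minimal metrizable flows such that $\pi$ lifts to an open extension $Z^\sharp\to Y^\sharp$.
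\end{enumerate}
\end{thm}

\subsection{Invertible covers}\label{sec3.1}
We begin with a standard lemma; see \cite{DFLX} for results on semi-openness without invertibility.

\begin{lem}\label{lem:semiopen}
An extension $\varphi\colon W\to Z$ of minimal semiflows with $Z$ invertible is semi-open.
\end{lem}

\begin{proof}
Let $A\subseteq W$ be closed with non-empty interior. Finitely many sets $t_i^{-1}A$ cover $W$. So the closed sets $t_i^{-1}\varphi(A)$ cover $Z$, and one of them has non-empty interior. Since $t_i$ is a homeomorphism of $Z$, so has $\varphi(A)$.
\end{proof}

Every compact Hausdorff space $A$ has a \textit{Gleason cover} $\gamma_A\colon A^*\to A$. Here $\gamma_A$ is irreducible and $A^*$ is compact and extremally disconnected, hence projective~\cite{Gle}. Also $A^{**}=A^*$. We use the following standard consequence (cf.~\cite[Chapter~6]{PW}).
\begin{description}
\item[(G)] A semi-open continuous surjection $f\colon A\to B$ has a unique continuous lift $f^*\colon A^*\to B^*$ with $\gamma_Bf^*=f\gamma_A$. The lift is an open surjection, and it is a homeomorphism if $f$ is irreducible.
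\end{description}
Indeed, irreducible maps are semi-open and send nowhere dense sets to nowhere dense sets. A lift exists by projectivity, and it is onto because $\gamma_B$ is irreducible. Two different lifts would send some non-empty open set $U$ into complementary clopen sets, and then $f\gamma_A(U)$ would be nowhere dense. The lift is semi-open, so it sends clopen sets to regular closed sets, which are clopen. Finally, an irreducible map onto $B^*$ is a homeomorphism.

\begin{defn}
A \textit{cover} of $(T,X)$ is an irreducible extension $\theta\colon Z\to X$ with $(T,Z)$ invertible.
\end{defn}

\begin{lem}\label{lem:cover}
The action of $T$ lifts to $X^*$ and makes $\gamma_X$ a cover. Every cover $\theta\colon Z\to X$ has the following properties:
\begin{enumerate}
\item[$(1)$] $Z$ is minimal, and any two points of a fiber of $\theta$ are proximal.
\item[$(2)$] For each non-empty open $U\subseteq Z$ and each $t\in T$ there is an $x\in D$ with $\theta^{-1}(tx)\subseteq U$.
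\item[$(3)$] $u\theta^{-1}(x)\subseteq\theta^{-1}(x)$ for each $x\in D$ and each minimal idempotent $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in D$ and $t\in T$. If $tx'$ is proximal to $tx$, then $x'=x$. As $t$ is onto, this shows that $tx\in D$ and that $x$ is the only preimage of $tx$. So $D$ is dense, and a closed set which $t$ maps onto $X$ contains $D$. Thus each $t$ is irreducible. By (G), the lifts $t^*$ are homeomorphisms, and by uniqueness they form an action.

Let $\theta$ be a cover. Any minimal subset of $Z$ maps onto $X$, so it equals $Z$. For non-empty open $U\subseteq Z$, the set $\{x\,|\,\theta^{-1}(x)\subseteq U\}$ is open and non-empty. It meets every orbit, which gives (1). It meets the dense set $tD$, which gives (2). Finally, (3) follows from $ux=x$.
\end{proof}

\begin{lem}\label{lem:joining}
If $Z$ is a cover, then every minimal subset $W$ of $(T,Z\times Z)$ is $\GT$-invariant.
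\end{lem}

\begin{proof}
Fix $t\in T$. It suffices to show that $tW$ meets every open box $U\times V$ that meets $W$. By Lemma~\ref{lem:semiopen}, the first projection of $W\cap(U\times V)$ has non-empty interior. So it contains $\theta^{-1}(tx)$ for some $x\in D$. Choose $(z,\zeta)\in W$ with $\theta z=tx$ and $\zeta\in V$.

Let $u$ be a minimal idempotent fixing $t^{-1}\zeta$, and take $z'\in u\theta^{-1}(x)\subseteq\theta^{-1}(x)$. Then $\xi=(z',t^{-1}\zeta)$ is a.p., and $t\xi=(tz',\zeta)$ lies in $U\times V$. The points $tz'$ and $z$ are in one fiber of $\theta$, so $ptz'=pz$ for some $p\in\beta T$. Hence $pt\xi=p(z,\zeta)\in W$, and $\xi\in W$ by (F4).
\end{proof}

For extensions $\pi\colon Z\to Y$ and $\psi\colon J\to Y$, write $Z\times_YJ=\{(z,\zeta)\,|\,\pi z=\psi\zeta\}$.

\begin{lem}\label{lem:dense}
Let $Z$ be a cover and $\pi\colon Z\to Y$ an open extension with $Y$ invertible. For every extension $\psi\colon J\to Y$ with $J$ minimal, the a.p. points are dense in $Z\times_YJ$. In particular they are dense in $R_\pi$.
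\end{lem}

\begin{proof}
Let an open box $U\times V$ meet $Z\times_YJ$. By Lemma~\ref{lem:semiopen}, the image under $\psi$ of the non-empty open set $V\cap\psi^{-1}(\pi U)$ contains a non-empty open set $O\subseteq\pi U$. Choose $x\in D$ with $\theta^{-1}(x)\subseteq U\cap\pi^{-1}O$. Take $z\in\theta^{-1}(x)$, then $\zeta\in V$ with $\psi\zeta=\pi z$, and then a minimal idempotent $u$ fixing $\zeta$. The a.p. point $u(z,\zeta)=(uz,\zeta)$ lies in $Z\times_YJ$. By Lemma~\ref{lem:cover}\,(3), it lies in $U\times V$.
\end{proof}

\subsection{Existence of equicontinuous extensions}\label{sec3.2}
The next proposition is the main step. The covering argument in Steps~1 and~2 is a variant of a device from the theory of PI flows~\cite{EGS}. The passage to a countable subsemigroup in Step~3 is in the spirit of \cite{E78,MN}.

\begin{prop}\label{prop:step}
Let $\theta\colon Z\to X$ be a cover and $\pi\colon Z\to Y$ an open extension with $Y$ invertible. If $\pi$ is not injective, then it has a factorization $Z\to Y'\to Y$ of $\GT$-flows in which $Y'\to Y$ is equicontinuous and not injective.
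\end{prop}

\begin{proof}
Assume there is no such factorization. We shall prove that $R_\pi=\varDelta_Z$. By Lemmas~\ref{lem:joining} and~\ref{lem:dense}, the $T$-minimal subsets of $R_\pi$ are $\GT$-minimal and have dense union. So Theorem~\ref{thm:veech}\,(1) applies. Moreover, a closed $T$-invariant set containing an open subset $O$ of $R_\pi$ contains the $\GT$-orbit of each a.p. point of $O$, and hence contains $\GT O$. Therefore
\begin{equation}\label{eq:trans}
\textrm{a closed $T$-invariant subset of $R_\pi$ with non-empty interior equals $R_\pi$.}
\end{equation}
Fix $x\in D$ and $z_0\in\theta^{-1}(x)$, and put $y=\pi z_0$. Fix also a minimal left ideal $I$ of $\beta T$.

\medskip
\noindent\textbf{Step 1.} \textit{Choice of a closed set $C\subseteq Z_y$ and an idempotent $w$.}

For closed $C\subseteq Z_y$, the set $\Sigma(C)=\{p\in I\,|\,py=y,\ pZ_y\subseteq C\}$ is compact, and $\Sigma(Z_y)\neq\emptyset$. By Zorn's lemma, choose $C$ minimal subject to $\Sigma(C)\ne\emptyset$. Take $p_0\in\Sigma(C)$, and let $w$ be the idempotent of $I$ with $p_0\in wI$. Then $wy=wp_0y=y$, and $H=\{h\in wI\,|\,hy=y\}$ is a group containing $p_0$. For $h\in H$ we have $hZ_y=p_0(p_0^{-1}h)Z_y\subseteq C$. Thus $H\subseteq\Sigma(C)$, and in particular $wZ_y\subseteq C$. Put $z=wz_0$, so that $z\in wZ_y$ and $\theta z=x$.

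\medskip
\noindent\textbf{Step 2.} \textit{If an open set $V\subseteq Z$ meets $C$, then $N=\overline{T(\{z\}\times(V\cap C))}$ equals $R_\pi$.}

Let $p\in\Sigma(C)$. By the minimality of $C$, the set $pZ_y=pwZ_y$ is not contained in $C\setminus V$. So $pa\in V$ for some $a\in wZ_y$. By the compactness of $\Sigma(C)$, there are $a_1,\dots,a_n\in wZ_y$ such that each $p\in\Sigma(C)$ sends some $a_i$ into $V\cap C$. The point $\boldsymbol{a}=(a_1,\dots,a_n)$ is fixed by $w$. So $J=\overline{T\boldsymbol{a}}\subseteq Z^n$ is minimal, and it extends $Y$ through $\psi(\zeta)=\pi\zeta_1=\dots=\pi\zeta_n$. Consider the closed invariant sets
$$
N_i=\{(z',\zeta)\in Z\times_YJ\,|\,(z',\zeta_i)\in N\},\qquad 1\le i\le n.
$$

Let $z'\in wZ_y$. Choose $p\in I$ with $pz'=z$, and put $h=wp$. Then $hz'=z$ and $h\in H$. For some $i$ we have $h(z',a_i)\in\{z\}\times(V\cap C)$. As $(z',a_i)$ is fixed by $w$, (F4) gives $(z',a_i)\in N$. So $wZ_y\times\{\boldsymbol{a}\}\subseteq\bigcup_iN_i$.

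Every minimal subset of $Z\times_YJ$ projects onto $J$. It therefore contains a point $(z'',\boldsymbol{a})$ with $z''\in Z_y$, and also $(wz'',\boldsymbol{a})$. Hence $\bigcup_iN_i$ contains all a.p. points, and it equals $Z\times_YJ$ by Lemma~\ref{lem:dense}.

Thus some $N_i$ contains a non-empty set $(U\times U')\cap(Z\times_YJ)$, with $U\subseteq Z$ and $U'\subseteq J$ open. By Lemma~\ref{lem:semiopen}, the $i$th projection of $U'\cap\psi^{-1}(\pi U)$ contains a non-empty open set $O\subseteq Z$. Then $\pi O\subseteq\pi U$, so $(U\times O)\cap R_\pi$ is a non-empty open subset of $R_\pi$ contained in $N$. Now \eqref{eq:trans} gives $N=R_\pi$.

\medskip
\noindent\textbf{Step 3.} \textit{$\theta C=\{x\}$.}

Suppose not. Then there are open sets $U,V_0\subseteq X$ with disjoint closures such that $x\in U$ and $V_0$ meets $\theta C$. We choose inductively $s_n,t_n\in T$ and open sets $V_n$ meeting $\theta C$, for $n\ge1$.

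Let $F_n$ be the finite set of products of at most $n$ factors from $\{e,s_1,t_1,\dots,s_{n-1},t_{n-1}\}$. The set
$$
O_n=\{\xi\in X\times X\,|\,F_n\xi\cap(\overline{U}\times\overline{V_0})=\emptyset\}
$$
is open and contains $\varDelta_X$. By Step~2 with $V=\theta^{-1}V_{n-1}$, there are $t_n\in T$ and $c\in V_{n-1}\cap\theta C$ with $t_n(x,c)\in O_n$. Choose an open neighborhood $V_n$ of $c$ such that
$$
\overline{V_n}\subseteq V_{n-1}\qquad\textrm{and}\qquad t_n(\{x\}\times V_n)\subseteq O_n.
$$
Finally, by the minimality of $X$, choose $s_n$ with $s_nx\in V_n$.

The increasing union $S=\bigcup_nF_n$ is a subsemigroup containing $e$. Let $x'$ be a cluster point of $(s_nx)$. Then $x'\in\overline{Sx}$, and $x'\in V_n$ for all $n\ge0$. The point $x$ is distal for $S$, so $(x,x')$ is a.p. for $S$, by Lemma~\ref{lem:crit} applied to $(S,\overline{Sx})$. By (F5), there is an $n$ such that $F_ns(x,x')$ meets $U\times V_0$ for all $s\in S$. For $s=t_n$ this contradicts $t_n(x,x')\in O_n$.

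\medskip
By Step~3, $wZ_y\subseteq\theta^{-1}(x)$. Any two points of $wZ_y$ are thus proximal and form an a.p. pair, so $wZ_y=\{z\}$. Every minimal subset of $R_\pi$ meets $Z_y\times Z_y$. It therefore contains $(z,z)$ and equals $\varDelta_Z$. By Lemma~\ref{lem:dense}, $R_\pi=\varDelta_Z$, as required.
\end{proof}

\subsection{Construction of the tower}
As in \cite{AG}, maximal irreducible extensions serve to make factor maps open.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:structure}}]
By Theorem~\ref{thm:local}, $X$ is surjective. Let $Z=X^*$, which is a cover by Lemma~\ref{lem:cover}. We define extensions of flows $\pi_\lambda\colon Z\to Y_\lambda$, starting with a point $Y_0$ and stopping when $\pi_\lambda$ is injective.
\begin{itemize}
\item If $\pi_\lambda$ is open and not injective, let $Y_{\lambda+1}$ be the flow $Y'$ of Proposition~\ref{prop:step}.
\item If $\pi_\lambda$ is not open, let $Y_{\lambda+1}=Y_\lambda^*$ and $\pi_{\lambda+1}=\pi_\lambda^*$. This map exists and is open by Lemma~\ref{lem:semiopen} and (G), and it is equivariant by the uniqueness of lifts. The map $Y_{\lambda+1}\to Y_\lambda$ is irreducible. It is not injective, since $\pi_\lambda$ is not open.
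\item If $\lambda$ is a limit ordinal, let $Y_\lambda=Z/\bigcap_{\mu<\lambda}R_{\pi_\mu}$, which is the inverse limit.
\end{itemize}
The relations $R_{\pi_\lambda}$ decrease strictly, so the process stops at some ordinal $\eta$. This gives (1)--(3).

If $X$ is not a point, then $\pi_0$ is open and not injective. So $Y_1$ is a non-trivial equicontinuous flow, and in particular it is distal. By Lemma~\ref{lem:cover}\,(1), $\pi_1$ is constant on the fibers of $Z\to X$. Hence $(T,Y_1)$ is a factor of $(T,X)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:metric}}]
By Lemma~\ref{lem:crit}\,(2), extensions of minimal semiflows send distal points to distal points. So Theorem~\ref{thm:local} gives both $(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$.

Assume (1), and let $G$ be the countable group generated by $T$ on $X^*$. The image $\tilde X$ of $X^*$ in $X^G$ under $z\mapsto(\gamma_X(gz))_{g\in G}$ is a metrizable $G$-flow and a cover of $X$. Call a diagram
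$$
\tilde X\xleftarrow{\ \varphi\ }Z\xrightarrow{\ \pi\ }Y
$$
of minimal metrizable $G$-flows \textit{admissible} if $\varphi$ is irreducible and the distal points of $Y$ are residual. Its \textit{trace} is the closed set $(\varphi\times\varphi)R_\pi$. Taking $Z=\tilde X$ and $Y$ a point gives one such diagram.

Recall that an extension of minimal metrizable flows is irreducible iff it has a one-point fiber iff it has one-point fibers over a residual set. By Lemma~\ref{lem:semiopen}, preimages of residual sets under extensions of minimal flows are residual. So, among minimal metrizable flows, having residually many distal points passes to irreducible extensions, to equicontinuous extensions, and to minimal subsets of countable products.

Given admissible diagrams $\tilde X\leftarrow Z_n\to Y_n$ for $n\ge1$, take a minimal subset of the fiber product of the $Z_n$ over $\tilde X$, together with its image in $\prod_nY_n$. By the preceding paragraph this is an admissible diagram, and its trace lies in all the given traces. Since $\tilde X\times\tilde X$ is second countable, the intersection of all traces is the intersection of countably many. Hence some admissible diagram $\tilde X\leftarrow Z\to Y$ has its trace contained in every other trace. By Theorem~\ref{thm:veech}\,(2), we may assume that $\pi$ is open. The composite $\theta\colon Z\to X$ is a cover.

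Suppose $\pi$ is not injective. Proposition~\ref{prop:step} gives $\pi'\colon Z\to Y'$ with $R_{\pi'}\subsetneq R_\pi$, and $\tilde X\leftarrow Z\to Y'$ is admissible. By Lemma~\ref{lem:dense}, some $\xi\in R_\pi\setminus R_{\pi'}$ is fixed by a minimal idempotent $u$. By the choice of the diagram, some $\xi'\in R_{\pi'}$ has the same image as $\xi$ under $\varphi\times\varphi$. Then so has $u\xi'\in R_{\pi'}$. Corresponding coordinates of $\xi$ and $u\xi'$ are proximal by Lemma~\ref{lem:cover}\,(1), and are fixed by $u$. So $\xi=u\xi'\in R_{\pi'}$, a contradiction.

Thus $Z\cong Y$, which gives (3). The distal points $z\in Z$ with $\theta^{-1}(\theta z)=\{z\}$ form a residual set. Since $\theta$ is irreducible, their images are residual in $X$. Each such image is a distal point, and its only preimage under $t$ is $\theta(t^{-1}z)$. This proves (2) and the last assertion.
\end{proof}

\section{Distality of equicontinuous extensions}\label{sec4}
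We now prove Theorem~\ref{thm:relative}. The main point is that backward recurrence lifts to $R_\pi$, even before $X$ is known to be invertible. For $\xi\in R_\pi$, let $B(\xi)$ be the closure of $\{\xi'\in R_\pi\,|\,\xi\in T\xi'\}$.

\begin{lem}\label{lem:lift}
Let $\pi\colon X\to Y$ be equicontinuous, with $X$ surjective and $Y$ invertible. If $y\in Y$ is backward recurrent, then $t\xi\in B(\xi)$ for all $\xi\in X_y\times X_y$ and $t\in T$.
\end{lem}

\begin{proof}
Take $S=Tt$ and $q$ as in Lemma~\ref{lem:ultra}; ``almost all'' refers to $q$. For $s\in S$ put $\Gamma_s=\{(a,sa)\,|\,a\in X_{s^{-1}y}\}$. Let $\Phi$ be the set of points of $X\times X$ each of whose neighborhoods meets $\Gamma_s$ for almost all $s$. This is a closed subset of $X_y\times X_y$. It contains the limit along $q$ of any choice of points from the sets $\Gamma_s$.

Suppose $(a,b),(a,b')\in\Phi$. For almost all $s$, there are two points of $X_{s^{-1}y}$, as near to $a$ as we wish, which $s$ maps as near as we wish to $b$ and $b'$. Equicontinuity gives $b=b'$. So $\Phi$ is the graph of a partial map. This map is onto $X_y$, because $sX_{s^{-1}y}=X_y$ for all $s$.

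We claim that $\Phi\subseteq\Phi\circ\Phi$. Let $U\times V$ be a closed neighborhood of a point of $\Phi$. By \eqref{eq:ultra}, for almost all $s$ the following holds: for almost all $r$ there is an $a_{r,s}\in U\cap X_{s^{-1}r^{-1}y}$ with $rsa_{r,s}\in V$. Put
$$
a_s=\lim_ra_{r,s}\in U\cap X_{s^{-1}y}\qquad\textrm{and}\qquad b_s=\lim_r rsa_{r,s}\in V.
$$
Since $(sa_{r,s},rsa_{r,s})\in\Gamma_r$, we get $(sa_s,b_s)\in\Phi$. With $c=\lim_ssa_s$, both $(\lim_sa_s,c)$ and $(c,\lim_sb_s)$ lie in $\Phi$. So the closed set $\Phi\circ\Phi$ meets $U\times V$, and the claim follows.

As $\Phi$ is a graph, the claim shows that $(a,b)\in\Phi$ implies $(b,b)\in\Phi$. Since the map is onto $X_y$, it is the identity of $X_y$.

Given $\xi\in X_y\times X_y$, choose $\xi_s\in R_\pi$ with $s\xi_s=\xi$. By the above, $\lim_s\xi_s=\xi$, and so $\lim_st\xi_s=t\xi$. Writing $s=rt$, we have $r(t\xi_s)=\xi$. Therefore $t\xi\in B(\xi)$.
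\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:relative}}]
(1) Given $\varepsilon$, choose an open $\delta$ with $T(R_\pi\cap\delta)\subseteq\varepsilon$. For $\xi\in R_\pi\setminus\varepsilon$ we have $B(\xi)\cap\delta=\emptyset$, and so $T\xi\cap\delta=\emptyset$ by Lemma~\ref{lem:lift}. Thus each $t$ is injective on fibers, and $X$ is invertible. Now $B(\xi)=\overline{T^{-1}\xi}$ is $T^{-1}$-invariant. It is also $T$-invariant, since $t\xi'\in B(\xi')\subseteq B(\xi)$ for $\xi'\in B(\xi)$. So $\GT\xi\cap\delta=\emptyset$ for all $\xi\in R_\pi\setminus\varepsilon$. Equivalently, $\GT(R_\pi\cap\delta)\subseteq\varepsilon$.

(2) Let $\pi$ be distal, $y\in Y$ and $t\in T$. By forward recurrence, $y\in\overline{tTy}$. So $\{p\in t\beta T\,|\,py=y\}$ is a non-empty closed subsemigroup, and it contains an idempotent $tp$. By (F3) and distality, $tp$ fixes each point of $X_y$. Hence $t$ is onto. It is injective because $Y$ is invertible and $\pi$ is distal. For $\xi\in X_y\times X_y$ we now have $t^{-1}\xi=p\xi\in\overline{T\xi}$. As $y$ and $t$ are arbitrary,
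\begin{equation}\label{eq:orbits}
\overline{\GT\xi}=\overline{T\xi}\qquad\textrm{for all }\xi\in R_\pi.
\end{equation}
So $\pi$ is distal for $\GT$. By \eqref{eq:orbits}, uniform distality also passes to $\GT$, where it is the same as equicontinuity.

(3) If $\pi$ is distal, then \eqref{eq:orbits} holds, and so $\pi$ is equicontinuous for $\GT$. The converse is clear. It remains to compare distality with openness.

Let $\pi$ be distal, $x\in X_y$ and $y_i\to y$. Choose $p_i\in\beta T$ with $p_iy=y_i$. Along a subnet, $p_i\to p$ with $py=y$. By Lemma~\ref{lem:crit}\,(4), applied to $\overline{Tx}$, we have $x=px'$ for some $x'\in X_y$. Then $p_ix'\in X_{y_i}$ and $p_ix'\to x$. So $\pi$ is open.

Conversely, let $\pi$ be open, and let $x,x'\in X_y$ be proximal. By (F1) and (F2), the left ideal $\{p\,|\,px=px'\}$ contains an idempotent $u$ with $uy=y$. Let $t_i\to u$ with $t_i\in T$, and let $b\in X_y$. By openness and surjectivity, along a subnet there are $a_i\in X_y$ with $t_ia_i\to b$ and $a_i\to a\in X_y$. Equicontinuity gives $t_ia\to b$. So $b=ua$, and hence $ub=b$. Thus $u$ is the identity on $X_y$, and $x=x'$.
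\end{proof}

\section{Counterexamples}\label{sec5}
The three examples below prove the three parts of Theorem~\ref{thm:sharp}, in order. The first is suggested by the automata of maximal bifix codes~\cite{BPR}.

\begin{exa}
\textit{A point-distal semiflow with no non-trivial equicontinuous factor.}

Let $K$ be the Cantor set and $X=\{o\}\sqcup(K\times\{1,-1\})$, with $o$ isolated. Write $-(c,i)=(c,-i)$. Make $X$ a graph by joining each $x\ne o$ to $o$ and to $-x$. Let $T$ be the semigroup of all continuous self-maps of $X$ that send edges to edges.

For any ordering $(v_0,v_1,v_2)$ of a triangle $\{o,x,-x\}$, $T$ contains the \textit{fold} which sends $o$, $K\times\{1\}$ and $K\times\{-1\}$ to $v_0$, $v_1$ and $v_2$, respectively. So every orbit is all of $X$. The edges form a closed invariant subset of $X\times X$ missing the diagonal, and $o$ is joined to every other point. Hence $o$ is a distal point.

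Let $\varphi$ map $(T,X)$ onto an equicontinuous factor, and let $x,x'\ne o$. For distinct $c,c'\in K$, take a clopen set $A$ containing $c$ but not $c'$. Define $t\in T$ by $to=o$, by $t(d,i)=ix$ for $d\in A$, and by $t(d,i)=ix'$ for $d\notin A$. It sends $(c,1)$ to $x$ and $(c',1)$ to $x'$. Letting $c'\to c$, equicontinuity gives $\varphi x=\varphi x'$. In particular $\varphi(c,1)=\varphi(c,-1)$. Applying a fold with $v_1=o$ gives $\varphi o=\varphi v_2$. So $\varphi$ is constant.
\end{exa}

The second example uses prefix replacements, as in the Higman--Thompson groups.

\begin{exa}
\textit{An equicontinuous extension of minimal invertible semiflows which is not distal.}

Let $A=\{0,1,2,3\}$, and call the letters $2$ and $3$ \textit{marked}. For a finite or infinite word $w$, let $\sigma(w)$ be the word obtained by erasing its unmarked letters. Put
$$
Y_0=A^{\mathbb{N}},\qquad X_0=\{(y,z)\in Y_0\times\{2,3\}^{\mathbb{N}}\,|\,\sigma(y)\textrm{ is an initial segment of }z\}.
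$$
Then $X_0$ is compact. Let $\pi_0\colon X_0\to Y_0$ be the projection. Its fiber over $y$ is a point if $\sigma(y)$ is infinite, and a Cantor set otherwise.

For a finite word $w$, the map $(y,z)\mapsto w\cdot(y,z)=(wy,\sigma(w)z)$ is a homeomorphism of $X_0$ onto the clopen set $[w]=\pi_0^{-1}(wY_0)$. Every non-empty open subset of $X_0$ contains some $[w]$. Indeed, given $(y,z)\in X_0$ and $n$, put $w=y_1\cdots y_nz_{k+1}\cdots z_n$, where $k=|\sigma(y_1\cdots y_n)|$. Each point of $[w]$ agrees with $(y,z)$ in the first $n$ places of both coordinates.

For $c\in\{0,1\}$ and $i\in A$, define $t_{c,i}$ by the rules
$$
j\to ij\quad(j\in A,\ j\ne c),\qquad cj\to j\quad(j\in A,\ j\ne i),\qquad ci\to ic.
$$
Here a rule $u\to v$ means $u\cdot x\mapsto v\cdot x$ on $X_0$ and $uy\mapsto vy$ on $Y_0$. The cylinders of the left sides partition $Y_0$, and so do those of the right sides. Thus $t_{c,i}$ is a homeomorphism of both spaces, and it commutes with $\pi_0$. Let $T_0$ be the semigroup generated by $e$ and these eight maps.

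\textit{Minimality.} Given $x\in X_0$ and $i\in A$, choose $c\in\{0,1\}$ different from the first letter of $\pi_0x$. Then $t_{c,i}x=i\cdot x$. So $T_0x$ contains $w\cdot x$ for every word $w$, and it is dense.

\textit{Equicontinuity of $\pi_0$.} Two points in one fiber are moved by the same rule $u\to v$, and every rule satisfies $|\sigma(v)|\ge|\sigma(u)|$. So the longest common initial segment of their second coordinates never gets shorter.

\textit{Proximality.} If $\pi_0x$ and $\pi_0x'$ have the same first letter, then for each $w$ a single element of $T_0$ sends $(x,x')$ to $(w\cdot x,w\cdot x')$. Taking $w=22\cdots2$ shows that $x$ and $x'$ are proximal. So $\pi_0$ is not distal, and $Y_0$ has no distal point.

\textit{Equicontinuity points of $Y_0$.} Let $w$ contain a marked letter. For each generator, $w$ begins with the left side of a rule. So the generator acts on $wY_0$ by $wy\mapsto w'y$, where $w'$ again contains a marked letter. By induction, the same holds for every element of $T_0$. Hence every $T_0$-image of a cylinder $wvY_0$ is a cylinder of length at least $|v|$. So $T_0$ is equicontinuous at each point containing a marked letter, and these points form a dense open set.

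\textit{Two generators.} List the eight maps as $t_k$, $k\in\mathbb{Z}/8\mathbb{Z}$. On $X=X_0\times\mathbb{Z}/8\mathbb{Z}$ and $Y=Y_0\times\mathbb{Z}/8\mathbb{Z}$ define
$$
a(x,k)=(x,k+1),\qquad b(x,k)=(t_kx,k),
$$
and let $\pi=\pi_0\times\mathrm{id}$. For all $k$ and $l$, the words in $a,b$ that send level $k$ to level $l$ induce exactly the maps in $T_0$. So the four properties above hold for the free semigroup $T$ on $a,b$. Finally, a minimal flow with an equicontinuity point is equicontinuous, hence distal. Therefore $(\GT,Y)$ has no equicontinuity point.
\end{exa}

\begin{note}
One generator cannot suffice. The inverse of a minimal homeomorphism is minimal, so Theorem~\ref{thm:relative}\,(1) applies in that case.
\end{note}

\begin{exa}
\textit{Necessity of the recurrence hypotheses.}

Let $(T,Y)$ be invertible, and suppose $t^{-1}y\notin M=\overline{Ty}$. The natural map from the disjoint union $Y\sqcup M$ onto $Y$ is a uniformly distal extension. The semiflow $Y\sqcup M$ is not surjective, since $y\notin tM$.

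Next let $f$ be a homeomorphism of $Y$, and let $y_0$ be a point which is not backward recurrent for $T=\mathbb{Z}_+$. Write $y_n=f^ny_0$ and $K=\overline{\{y_n\,|\,n\le0\}}$. Then $y_1\notin K$, since otherwise $fK\subseteq K$. So $K$ is the disjoint union of the closed sets $\{y_0\}$ and $f^{-1}K$. Put
$$
X=(Y\times\{0\})\cup(K\times\{1\})\cup\{(y_n,2^{-n})\,|\,n\ge1\}\subseteq Y\times[0,1].
$$
This space is compact, and $f^{-1}K\times\{1\}$ is clopen in it. Define $F(y,h)=(fy,h)$ on that clopen set and $F(y,h)=(fy,h/2)$ elsewhere. Then $F$ is a homeomorphism of $X$. It preserves $Y\times\{0\}$ and never increases $h$.

Two distinct points of one fiber of $X\to Y$ are at distance at least half of the larger of their heights, and all their iterates are within that larger height of each other. So the extension is equicontinuous. It is not distal, because $(y_0,0)$ and $(y_0,1)$ are proximal.
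\end{exa}

\end{document}
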